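\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A short proof of shellability for slices of hyperbolic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lien and Schabert showed that the dual of the poset of strata of a generic hyperbolic slice is a shellable simplicial complex and a combinatorial sphere. We give a short, elementary proof of this theorem and of the characterization of the extremal polynomials of a stratum on which it rests. The proof uses a count of sign changes and a second derivative test. It does not need the contractibility of Vandermonde varieties. We also obtain an explicit shelling order that is the same for all generic slices.
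\end{abstract}

\maketitle

A real univariate polynomial is \textbf{hyperbolic} if all its roots are real, and a \textbf{hyperbolic slice} consists of the monic hyperbolic polynomials of degree $n$ whose first $s$ coefficients after the leading one are prescribed. Recording the multiplicities of the roots from left to right divides a slice into strata. Lien \cite{Lie23} found that these strata behave much like the faces of a polytope. Lien and Schabert \cite{LS24} then proved that for a generic slice the dual of the poset of strata is a shellable simplicial complex and a combinatorial sphere.

The difficult part of their proof is to decide, from the multiplicities alone, which polynomial of a stratum has the smallest or the largest first free coefficient. For the whole slice this goes back to Arnold \cite{Arn86} and Meguerditchian \cite{Meg92}, and Ursell \cite{Urs59} had treated the analogous problem for nonnegative numbers. For an arbitrary stratum, the argument in \cite{LS24} starts from the contractibility theorem of Arnold, Givental and Kostov \cite{Arn86,Giv87,Kos89} and from the description of relative interiors that is derived from it in \cite{Lie23}. It then evaluates a bordered Hessian on the one-dimensional strata, reaches the higher-dimensional strata by induction, and handles non-generic slices by two approximation arguments.

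We replace all of this by two observations about points whose coordinates follow a certain alternating pattern. Such a point is better than every other point of its stratum, because the difference of the two cannot change sign often enough (Proposition \ref{prop:unique}). And every nonempty stratum contains such a point, because once the equations of the stratum are traded for a penalty term, every maximizer has the pattern (Proposition \ref{prop:exists}). This gives the characterization (Theorem \ref{thm:minmax}) for all strata at once, whatever their dimension and whether or not they are generic. The shelling (Theorem \ref{thm:shell}) and the sphere (Corollary \ref{cor:sphere}) follow quickly. Apart from textbook facts, the only result we quote is the criterion of Danaraj and Klee, which serves here, as in \cite{LS24}, only to pass from the shelling to the sphere.

Several of the ingredients are known. Counting sign changes to compare distributions with equal moments is classical, see Karlin and Novikoff \cite{KN63}. The closest earlier argument is that of Brady \cite[Section 5]{Bra11}, who treats the whole slice with the same alternating pattern and a count of sign changes, and Proposition \ref{prop:unique} is a weighted version of one of his implications. To see that the pattern occurs he varies the constant term of a polynomial having $s+1$ of the coordinates as its roots. That step needs equal weights, so it is not available on a general stratum. We use instead a penalty term, in the manner of McShane's proof of the multiplier rule \cite{McS73}. The auxiliary polynomial $Q$ that it produces plays the role of the Lagrange polynomial in \cite{Meg92,LS24}, but no smoothness of the stratum is needed to obtain it. Finally, the step from extremal polynomials to a shelling follows the idea of \cite{LS24}.

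\section{Preliminaries}

\subsection{Shellings and spheres}

We write $[m]=\{1,\dots,m\}$. A \textbf{simplicial complex} is a finite collection of finite sets, its \textbf{faces}, which contains all subsets of its members. The maximal faces are the \textbf{facets}. If they all have $d$ elements, the complex is \textbf{pure} of dimension $d-1$, and the faces with $d-1$ elements are its \textbf{ridges}.

\begin{definition}
A total order $\prec$ on the facets of a pure simplicial complex is a \textbf{shelling} if for any two facets $\tau'\prec\tau$ there is a facet $\tau''\prec\tau$ such that $\tau''\cap\tau$ is a ridge containing $\tau'\cap\tau$.
\end{definition}

A \textbf{combinatorial $m$-sphere} is a complex that is piecewise linearly homeomorphic to the boundary of an $(m+1)$-simplex.

\begin{proposition}[{\cite[Proposition 1.2]{DK74}}]\label{prop:dk}
If a pure $m$-dimensional simplicial complex has a shelling and each of its ridges lies in exactly two facets, then it is a combinatorial $m$-sphere.
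\end{proposition}

\subsection{Hyperbolic slices and power sums}

A \textbf{composition} of $n$ is a tuple $\mu=(\mu_1,\dots,\mu_l)$ of positive integers with sum $n$, and $l$ is its \textbf{length}. We write $\lambda\leq\mu$ if $\lambda$ arises by cutting $\mu$ into groups of consecutive parts and adding up each group. The numbers of parts in these groups then form a composition of $l$, denoted by $\lambda/\mu$. For a hyperbolic polynomial $H$, the composition $c(H)$ lists the multiplicities of its distinct roots from the smallest root to the largest.

We fix integers $2\leq s<n$ and a monic hyperbolic polynomial $F$ of degree $n$, and we write monic polynomials as $H=T^n+H_1T^{n-1}+\dots+H_n$.

\begin{definition}
The \textbf{hyperbolic slice} $\H_s(F)$ is the set of monic hyperbolic polynomials $H$ of degree $n$ with $H_k=F_k$ for all $k\in[s]$. It is \textbf{generic} if each of its elements has at least $s$ distinct roots. Its \textbf{strata} are the sets
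\[\H_s^\mu(F)=\{H\in\H_s(F)\mid c(H)\leq\mu\},\]
and $\L_s(F)$ is the poset they form under inclusion. The nonempty strata, ordered by reverse inclusion, form the \textbf{boundary complex} $\partial(\L_s^\Delta(F))$ of the dual poset.
\end{definition}

The excluded values of $s$ are trivial. For $s=n$ the slice is a point. For $s\leq1$ translating the roots shows that every composition occurs, so the poset is the face poset of a simplex.

We work with roots rather than coefficients. Given a composition $\mu$ of length $l$, the map
\[x\longmapsto H=\prod_{i=1}^l(T-x_i)^{\mu_i}\]
is a bijection from $\W_l=\{x\in\R^l\mid x_1\leq\dots\leq x_l\}$ onto the monic hyperbolic polynomials with $c(H)\leq\mu$. The parts of $c(H)/\mu$ are the sizes of the groups of equal coordinates of $x$. Put
\[P_k(x)=\sum_{i=1}^l\mu_ix_i^k\]
and let $p_k$ be the $k$-th power sum of the roots of $F$. By Newton's identities, the stratum $\H_s^\mu(F)$ corresponds to
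\[\V=\{x\in\W_l\mid P_k(x)=p_k\text{ for all }k\in[s]\},\]
and
\begin{equation}\label{eq:newton}
P_{s+1}(x)+(s+1)H_{s+1}\quad\text{is constant on }\V.
\end{equation}
The dimension of a stratum is its dimension as a semi-algebraic set, which equals that of $\V$.

\section{Extremal polynomials of hyperbolic strata}\label{sec:extremal}

In this section the slice need not be generic. We fix a composition $\mu$ of length $l$ whose stratum is nonempty.

\begin{definition}
A polynomial $H\in\H_s^\mu(F)$ is \textbf{minimal} (resp. \textbf{maximal}) in this stratum if no element of the stratum has a smaller (resp. larger) coefficient of $T^{n-s-1}$. A composition $(\nu_1,\dots,\nu_r)$ is \textbf{alternate odd} if $\nu_j=1$ whenever $r-j$ is even, and \textbf{alternate even} if $\nu_j=1$ whenever $r-j$ is odd.
\end{definition}

\begin{theorem}\label{thm:minmax}
The following holds for every nonempty stratum $\H_s^\mu(F)$.
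\begin{enumerate}
\item It has exactly one minimal and exactly one maximal polynomial.
\item An element $H$ is minimal (resp. maximal) if and only if $c(H)/\mu\leq\nu$ for an alternate odd (resp. even) composition $\nu$ of length $\min\{l,s\}$. In particular, such an $H$ has at most $s$ distinct roots.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2.12]{LS24}, where the length of $\nu$ is specified in the appendix. In the proof it is convenient to allow $\nu$ to have parts equal to zero, as in \cite{Bra11}. Let $\eps\in\{1,-1\}$. By \eqref{eq:newton} we have to maximize $\eps P_{s+1}$ on $\V$, with $\eps=1$ for minimal and $\eps=-1$ for maximal polynomials.

\begin{definition}
A point $x\in\W_l$ is \textbf{$\eps$-alternating} if $[l]$ can be cut, from left to right, into possibly empty intervals $B_1,\dots,B_s$, called \textbf{blocks}, such that $x_i$ is constant on each block and
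\[|B_j|\leq1\quad\text{whenever}\quad\eps(-1)^{s-j}=1.\]
\end{definition}

\subsection{Alternating points are optimal}

\begin{lemma}\label{lem:signs}
Let $x,y\in\V$ be distinct points with $\eps P_{s+1}(y)\geq\eps P_{s+1}(x)$. Then there are indices $i_0<i_1<\dots<i_s$ such that $y_{i_j}-x_{i_j}$ has sign $\eps(-1)^{s-j}$ for every $j$.
\end{lemma}

\begin{proof}
Group the indices $i$ with $y_i\neq x_i$, from left to right, into maximal runs $R_0,\dots,R_m$ on which $y_i-x_i$ has constant sign. If $\delta$ is the sign on $R_m$, then the sign on $R_j$ is $\delta(-1)^{m-j}$.

Let $I_i$ be the open interval between $x_i$ and $y_i$. If $i<i'$ carry opposite signs, then
\[x_i<y_i\leq y_{i'}<x_{i'}\qquad\text{or}\qquad y_i<x_i\leq x_{i'}<y_{i'},\]
so $I_i$ lies to the left of $I_{i'}$. Hence there are $-\infty=t_0<t_1<\dots<t_m<t_{m+1}=\infty$ with $I_i\subseteq(t_j,t_{j+1})$ for all $i\in R_j$. The polynomial $q=(T-t_1)\cdots(T-t_m)$ has sign $(-1)^{m-j}$ on $(t_j,t_{j+1})$. Thus every term with $x_i\neq y_i$ in
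\[A=\sum_{i=1}^l\mu_i\int_{x_i}^{y_i}q(t)\,dt\]
has sign $\delta$, and so has $A$.

Now expand $q$ and use that $P_k(x)=P_k(y)$ for $k\leq s$. If $m<s$ we get $A=0$, which is impossible. If $m=s$ we get $(s+1)A=P_{s+1}(y)-P_{s+1}(x)$, so $\delta=\eps$. If $m>s$, then one of the last two runs has sign $\eps$. In both of the possible cases there are $s+1$ consecutive runs the last of which has sign $\eps$, and we pick one index from each.
\end{proof}

\begin{proposition}\label{prop:unique}
If $x\in\V$ is $\eps$-alternating, then $\eps P_{s+1}(y)<\eps P_{s+1}(x)$ for every other point $y\in\V$.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{lem:signs} provides $s+1$ indices. As there are only $s$ blocks, we will find two of them in a block where they do not fit. Let $j$ be the smallest number with $i_j\in B_1\cup\dots\cup B_j$. It exists since $j=s$ qualifies, and $j\geq1$. By minimality $i_{j-1}\notin B_1\cup\dots\cup B_{j-1}$, so both $i_{j-1}$ and $i_j$ lie in $B_j$. Then $|B_j|\geq2$, which forces $\eps(-1)^{s-j}=-1$. This gives
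\[y_{i_j}<x_{i_j}=x_{i_{j-1}}<y_{i_{j-1}},\]
contradicting $y\in\W_l$.
\end{proof}

\subsection{Alternating points exist}

We first maximize over the whole chamber $\W_l$, where there are no equations to respect.

\begin{lemma}\label{lem:free}
Let $\Phi=\eps P_{s+1}+g(P_1,\dots,P_s)$ for a real polynomial $g$. If $\Phi$ attains its maximum over $\W_l$ at $z$, then $z$ is $\eps$-alternating.
\end{lemma}

\begin{proof}
Let $(b_1,\dots,b_s)$ be the gradient of $g$ at $(P_1(z),\dots,P_s(z))$ and put $Q=\eps T^{s+1}+b_sT^s+\dots+b_1T$. Taylor's formula for $g$ shows that, as $y\to z$,
\[\Phi(y)-\Phi(z)=\sum_{i=1}^l\mu_i\big(Q(y_i)-Q(z_i)\big)+O\Big(\sum_{k=1}^s\big(P_k(y)-P_k(z)\big)^2\Big).\]
Let $z_u=\dots=z_v=a$ be a maximal group of equal coordinates. Adding a small number $t$ of either sign to all of them keeps us in $\W_l$ and changes $\Phi$ by $(\mu_u+\dots+\mu_v)Q'(a)t+O(t^2)$. Hence $Q'(a)=0$.

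If $u<v$, we also stay in $\W_l$ when we replace $z_u$ by $a-t/\mu_u$ and $z_v$ by $a+t/\mu_v$ for small $t>0$. This changes each $P_k$ by $O(t^2)$, so it changes $\Phi$ by
\[\frac12\Big(\frac1{\mu_u}+\frac1{\mu_v}\Big)Q''(a)t^2+O(t^3).\]
Hence $Q''(a)\leq0$ whenever $a$ is a repeated coordinate.

The polynomial $Q'$ has degree $s$. List its real roots with multiplicity as $t_r\leq\dots\leq t_s$, where $r\geq1$. If $t_j$ is a simple root, then $Q''(t_j)$ has sign $\eps(-1)^{s-j}$, while a multiple root appears in the list with indices of both parities. So for each distinct coordinate $a$ of $z$ we can choose an index $j$ with $t_j=a$, in such a way that $\eps(-1)^{s-j}=-1$ if $a$ is repeated. Put $B_j=\{i\mid z_i=a\}$ for the chosen indices and leave the other blocks empty.
\end{proof}

\begin{proposition}\label{prop:exists}
The set $\V$ contains an $\eps$-alternating point.
\end{proposition}

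\begin{proof}
Fix $w\in\V$ and define, for $N=1,2,\dots$,
\[D=\sum_{k=1}^s(P_k-p_k)^{2s}\qquad\text{and}\qquad\Phi_N=\eps P_{s+1}-ND.\]
The term with $k=2$ makes $D$ grow at least like $\|x\|^{4s}$. Since $4s>s+1$, the set $K=\{x\in\W_l\mid\Phi_1(x)\geq\eps P_{s+1}(w)\}$ is compact. As $\Phi_N\leq\Phi_1$ and $\Phi_N(w)=\eps P_{s+1}(w)$, the function $\Phi_N$ attains its maximum over $\W_l$ at some $z^{(N)}\in K$, and
\[0\leq ND(z^{(N)})\leq\eps P_{s+1}(z^{(N)})-\eps P_{s+1}(w).\]
The right-hand side is bounded, so an accumulation point $x\in K$ of the points $z^{(N)}$ satisfies $D(x)=0$, that is, $x\in\V$. Every $z^{(N)}$ is $\eps$-alternating by Lemma \ref{lem:free}. The $\eps$-alternating points form a closed set, namely a finite union of linear subspaces intersected with $\W_l$, so $x$ is $\eps$-alternating too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minmax}]
By Propositions \ref{prop:unique} and \ref{prop:exists}, the function $\eps P_{s+1}$ has exactly one maximizer on $\V$, and this is the only $\eps$-alternating point of $\V$. It remains to see that being $\eps$-alternating is the condition in (2).

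If $l\leq s$, both conditions hold for every point. If $l>s$, the condition in (2) says that $x$ is $\eps$-alternating with nonempty blocks, so we have to get rid of empty blocks. If some block is empty, another one has $m\geq2$ elements. Choose two such blocks as close together as possible, so that only singletons lie between them. Replace the block sizes $(m,1,\dots,1,0)$ by $(m-1,1,\dots,1,1)$, or do the same in mirror image. Each new block is contained in an old one, and $|B_j|\leq1$ remains true wherever it was true. So the new blocks again show that $x$ is $\eps$-alternating, and fewer of them are empty. We repeat this until none is.
\end{proof}

\section{Shellability of the dual poset}

From now on $\H_s(F)$ is generic. We first describe the boundary complex as a family of sets, and then we read off its shellings from Theorem \ref{thm:minmax}.

\subsection{The complex of ties}

For a composition $\mu$ of $n$ let
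\[Z(\mu)=[n]\setminus\{\mu_1,\ \mu_1+\mu_2,\ \dots,\ n\}.\]
This is an order-reversing bijection from the compositions of $n$ to the subsets of $[n-1]$. If $H$ has the roots $r_1\leq\dots\leq r_n$, then $Z(H):=Z(c(H))$ is the set $\{i\mid r_i=r_{i+1}\}$ of \textbf{ties} of $H$. For $\sigma=Z(\mu)$ we write
\[S_\sigma=\H_s^\mu(F)=\{H\in\H_s(F)\mid\sigma\subseteq Z(H)\}.\]
Clearly $\Sigma=\{\sigma\subseteq[n-1]\mid S_\sigma\neq\emptyset\}$ is a simplicial complex. We call $H\in\H_s(F)$ a \textbf{corner} if it has exactly $s$ distinct roots, that is, exactly $n-s$ ties. By Theorem \ref{thm:minmax} and genericity, the minimal and the maximal polynomial of every nonempty stratum are corners.

\begin{lemma}\label{lem:complex}
The complex $\Sigma$ has the following properties.
\begin{enumerate}
\item It is pure of dimension $n-s-1$. Its facets are the sets $Z(H)$ for the corners $H$, and $S_{Z(H)}=\{H\}$ for every corner.
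\item We have $\dim S_\sigma=n-s-|\sigma|$ for all $\sigma\in\Sigma$, and $\sigma\mapsto S_\sigma$ is a poset isomorphism from $\Sigma$ to $\partial(\L_s^\Delta(F))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every nonempty stratum contains a corner, so every face lies in one of the $(n-s)$-element faces $Z(H)$. By Theorem \ref{thm:minmax} with $l=s$, every element of $S_{Z(H)}$ is minimal, so there is only one.

(2) Let $\sigma=Z(\mu)$, where $\mu$ has length $l=n-|\sigma|$. Every $x\in\V$ has at least $s$ distinct coordinates, so by Vandermonde's determinant the Jacobian $(k\mu_ix_i^{k-1})$ of $(P_1,\dots,P_s)$ has rank $s$ at $x$. Thus $\dim\V\leq l-s$.

Now let $x\in\V$ represent a corner with distinct roots $a_1<\dots<a_s$ and composition $\lambda$. Consider the functions $P_1(y),\dots,P_s(y)$ together with the $l-s$ differences $y_{i+1}-y_i$ that vanish at $y=x$. A vector annihilated by all their differentials at $x$ has a constant value $\xi_j$ on $\{i\mid x_i=a_j\}$, and $\sum_j\lambda_j\xi_ja_j^{k-1}=0$ for $k\in[s]$, so it is zero. These functions are therefore local coordinates at $x$. In them $\V$ is an orthant of dimension $l-s$, whose relative interior consists of points with distinct coordinates. Hence $\dim S_\sigma=l-s$, and $\sigma=Z(G)$ for some $G\in S_\sigma$. The latter shows that $S_\sigma\subseteq S_\tau$ holds exactly when $\tau\subseteq\sigma$.
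\end{proof}

So we may identify facets with corners, and ridges with one-dimensional strata. For a corner $H$ with distinct roots $a_1<\dots<a_s$, let $Z^+(H)$ be the set of ties belonging to the roots $a_s,a_{s-2},\dots$, and let $Z^-(H)$ be the set of the remaining ties. For instance, $c(H)=(2,1,3,2)$ gives $Z^+(H)=\{7\}$ and $Z^-(H)=\{1,4,5\}$.

\begin{lemma}\label{lem:corner}
A corner $H\in S_\sigma$ is minimal in $S_\sigma$ if and only if $Z^+(H)\subseteq\sigma$, and maximal if and only if $Z^-(H)\subseteq\sigma$. Every one-dimensional stratum contains exactly two corners, namely its minimal and its maximal polynomial.
\end{lemma}

\begin{proof}
Let $\sigma=Z(\mu)$. Since $c(H)/\mu$ already has length $s$, Theorem \ref{thm:minmax} says that $H$ is minimal (resp. maximal) exactly when $c(H)/\mu$ itself is alternate odd (resp. even). The $j$-th part of $c(H)/\mu$ equals $1$ exactly when all ties belonging to $a_j$ lie in $\sigma$. This proves the first claim.

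If $\sigma$ is a ridge, then $Z(H)\setminus\sigma$ is a single tie, which lies in exactly one of $Z^+(H)$ and $Z^-(H)$. So each corner of $S_\sigma$ is minimal or maximal but not both, and by Theorem \ref{thm:minmax} there is exactly one of each kind.
\end{proof}

\subsection{Shelling the complex}

\begin{definition}[{\cite[Definition 3.3]{LS24}}]
Let $\leq_p$ be the partial order on the corners that is generated by setting $G<_pH$ whenever $G$ is the minimal and $H$ the maximal polynomial of a one-dimensional stratum.
\end{definition}

This is indeed a partial order, since $G_{s+1}<H_{s+1}$ for each generating pair.

\begin{theorem}[{\cite[Theorem 3.6]{LS24}}]\label{thm:shell}
Let $\H_s(F)$ be generic. Every total order on the corners that extends $\leq_p$ is a shelling of the simplicial complex $\partial(\L_s^\Delta(F))$, and so is its reverse.
\end{theorem}

\begin{proof}
Suppose that a corner $H\in S_\sigma$ is not minimal in $S_\sigma$. By Lemma \ref{lem:corner} there is a tie $i\in Z^+(H)\setminus\sigma$, and $H$ is maximal in the one-dimensional stratum $S_{Z(H)\setminus\{i\}}$. The minimal polynomial $H'$ of that stratum is a corner with
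\begin{equation}\label{eq:step}
H'<_pH\qquad\text{and}\qquad\sigma\subseteq Z(H)\setminus\{i\}=Z(H')\cap Z(H).
\end{equation}
In particular $H'\in S_\sigma$. There are finitely many corners, so repeating this step leads to the minimal polynomial of $S_\sigma$. That polynomial is therefore $\leq_p$ every corner of $S_\sigma$.

Now let $\prec$ be a total order extending $<_p$, let $G\prec H$ be corners and put $\sigma=Z(G)\cap Z(H)$. If $H$ were minimal in $S_\sigma$, we would have $H\leq_pG$, which is false. So \eqref{eq:step} yields a corner $H'\prec H$ such that $Z(H')\cap Z(H)$ is a ridge containing $\sigma$. Thus $\prec$ is a shelling. For the reverse order, exchange minimal with maximal and $Z^+$ with $Z^-$.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.7]{LS24}}]\label{cor:sphere}
If $\H_s(F)$ is generic, then $\partial(\L_s^\Delta(F))$ is a combinatorial sphere of dimension $n-s-1$.
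\end{corollary}

\begin{proof}
The complex has a shelling by Theorem \ref{thm:shell}, and each ridge lies in exactly two facets by Lemma \ref{lem:corner}. Now apply Proposition \ref{prop:dk}.
\end{proof}

One of these shellings can be written down without knowing $F$.

\begin{corollary}\label{cor:lex}
Ordering the corners lexicographically by the vectors
\[(\lambda_s,-\lambda_{s-1},\lambda_{s-2},\dots,(-1)^{s-1}\lambda_1),\qquad\lambda=c(H),\]
gives a shelling of $\partial(\L_s^\Delta(F))$ for every generic slice.
\end{corollary}

\begin{proof}
Distinct corners have distinct compositions by Lemma \ref{lem:complex}, so this is a total order. Let $\lambda$ and $\lambda'$ be the compositions of the minimal and the maximal polynomial of a one-dimensional stratum $\H_s^\mu(F)$. By Lemma \ref{lem:corner}, $\lambda$ arises from $\mu$ by merging $\mu_j$ and $\mu_{j+1}$ with $s-j$ odd, and $\lambda'$ by merging $\mu_k$ and $\mu_{k+1}$ with $s-k$ even. For $m=\max\{j,k\}$ we get $\lambda_i=\lambda_i'$ for all $i>m$, and $(-1)^{s-m}(\lambda'_m-\lambda_m)=\mu_m>0$. So the order extends $\leq_p$.
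\end{proof}

\section{Conclusion}

We have obtained the extremal polynomials of all strata, and with them the shelling theorem, without first determining the topology of the strata. The $g$-theorem, the upper bound theorem and the refinements of the degree principle are deduced from these results in \cite{LS24}, and we have not revisited those deductions.

Propositions \ref{prop:unique} and \ref{prop:exists} only use that the weights $\mu_i$ are positive, so they hold for arbitrary positive real weights. Our argument does not decide the conjecture of \cite{LS24} that $\L_s(F)$ is the face lattice of a polytope. In view of Corollary \ref{cor:lex}, one may ask for more in the generic case.

\begin{question}
For a generic slice, is there a simple polytope with face lattice $\L_s(F)$ on which some linear function orders the vertices as in Corollary \ref{cor:lex}?
\end{question}

\end{document}
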